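\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{note}[theorem]{Note}

\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{Non-Collapsible Dual Complexes in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
For all $n\ge 3$ and $1\le\kappa\le n$ we construct semistable degenerations of simply connected $n$-folds of Kodaira dimension $\kappa$ with $h^{p,0}=0$ for $p>0$, whose strata are rational and whose dual complexes are contractible, but do not collapse even to dimension $n-1$. For each pair $(n,\kappa)$ infinitely many different polyhedra arise. Numerical dimension $\le 0$ is impossible. For surfaces the phenomenon requires general type, and produces finitely many polyhedra for each geometric genus.
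\end{abstract}
\maketitle

\section{Introduction}

Let $(B,0)$ be a smooth pointed complex algebraic curve. By a \textbf{degeneration} of $n$-folds we mean a projective morphism $\cX\to B$ from a smooth variety, such that $X_0$ is a reduced simple normal crossing divisor and the other fibers $X_t$ are smooth and connected of dimension $n$. The components of the intersections of components of $X_0$ are its \textbf{strata}. They index the cells of the \textbf{dual complex} $\Delta_X$, which has dimension at most $n$.

The complex $\Delta_X$ depends on the model, so we single out a part of it which does not. The \textbf{valence} of an $(n-1)$-cell in a complex is the number of $n$-cells containing it.

\begin{definition}
Let $\Delta$ be a finite polyhedral complex of dimension at most $n$. Its \textbf{core} is the largest union of closed $n$-cells in which every $(n-1)$-cell has valence at least $2$.
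\end{definition}

\begin{note}
The core is empty exactly when $\Delta$ collapses to a complex of dimension less than $n$. For a contractible complex and $n=2$, having a nonempty core is therefore the same as being non-collapsible. For $n>2$ it is a stronger condition. The core of $\Delta_X$ is unchanged by birational modifications and base changes (Claim \ref{invariance}). Hence a nonempty core means that \emph{no} model of the family has a collapsible dual complex.
\end{note}

De Fernex, Koll\'ar and Xu \cite[Theorem 4]{dFKX} proved that $\Delta_X$ is contractible if $X_t$ is rationally connected, and remarked that they had no example in which it fails to be collapsible; see \cite{Bu} for recent work on that case. Soukhanov \cite{S1} found a non-collapsible example among the surfaces with $h^{1,0}=h^{2,0}=0$, and refined it in \cite{S2}.

\begin{theorem}[\cite{S1}, \cite{S2}]
There is an analytic family of surfaces with smooth total space, whose central fiber has normal crossings, rational strata and the dunce hat as its dual complex. Its general fiber is simply connected and of general type, with $h^{1,0}=h^{2,0}=0$.
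\end{theorem}

Powers of this family give one example in each even dimension, always of general type. Our main result gives infinitely many examples in each dimension $n\ge3$, for each positive Kodaira dimension.

\begin{theorem}\label{main}
Let $n\ge3$ and $1\le\kappa\le n$, and let $m\ge3$ be odd. There is a degeneration of $n$-folds with the following properties.
\begin{enumerate}
\item All strata of $X_0$ are rational.
\item The fiber $X_t$ is simply connected and $h^{p,0}(X_t)=0$ for all $p>0$. Its Kodaira dimension and its numerical dimension are equal to $\kappa$.
\item The complex $\Delta_X$ is contractible. Its core is nonempty and contractible, and the largest valence in the core is $m$.
\end{enumerate}
In particular, different values of $m$ give non-homeomorphic cores.
\end{theorem}

Numerical dimension means Nakayama's $\kappa_\sigma$. It coincides with the Kodaira dimension whenever the abundance conjecture holds, for instance if $n\le3$. The next theorem shows that neither the range of $\kappa$ nor the range of $n$ in Theorem \ref{main} can be enlarged.

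\begin{theorem}\label{sharp}
Consider degenerations of $n$-folds for which $\Delta_X$ is contractible and has a nonempty core.
\begin{enumerate}
\item The very general fiber has numerical dimension at least $1$.
\item If $n=2$, it is of general type.
\item If $n=2$ and $h^{2,0}(X_t)$ is fixed, the cores fall into finitely many homeomorphism types.
\end{enumerate}
\end{theorem}

Thus the finiteness discussed in the last section of \cite{S1} holds for degenerations of surfaces, and fails in every higher dimension.

We do not smooth a given central fiber. Our varieties are finite quotients of products of curves, a familiar source of surfaces with $h^{1,0}=h^{2,0}=0$ (see \cite{BCG}), and we let the curves degenerate. Dual complexes of degenerations were computed through products and quotients by Brown and Mazzon \cite{BM}. The topological input is that the Klein bottle has self-coverings of every odd degree which are isomorphisms on integral homology.

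\section{Recollection on toroidal models}

We freely shrink $B$ around $0$, and replace it by a finite cover with a chosen point over $0$.

\begin{claim}\label{invariance}
Subdivisions and collapses do not change the core. Two degenerations whose generic fibers become birational after a finite base change have homeomorphic cores.
\end{claim}

\begin{proof}
No cell of the core is a free face, so a collapse never removes one. If the core of a subdivision meets the interior of an old $n$-cell, it contains that cell, because the new $(n-1)$-cells inside it have valence $2$. This proves the first statement.

A base change followed by toroidal semistable reduction subdivides the dual complex \cite{KKMS}. By resolution and weak factorization \cite{AKMW}, two birational models are connected by blow-ups and blow-downs whose smooth centers have simple normal crossings with the central fiber. By \cite[Paragraph 9]{dFKX}, such a blow-up preserves the dual complex, subdivides it, or replaces it by a complex which collapses onto it.
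\end{proof}

Let a finite group $G$ act on smooth projective curves $C_1,\dots,C_n$ over $\CC(B)$, faithfully on their product $P$. On each $C_i$ mark the fixed points of all the elements that act nontrivially on it. After a base change, the marked curve has a $G$-equivariant semistable model. Subdividing its dual graph $\Gamma_i$, we can assume that the two ends of every edge lie in different $G$-orbits. Put
\[\Pi=(\Gamma_1\times\dots\times\Gamma_n)/G.\]

\begin{lemma}\label{model}
After a further base change there is a degeneration whose generic fiber is a resolution of $P/G$, such that:
\begin{enumerate}
\item $\Delta_X$ is homotopy equivalent to $\Pi$ and has the same core;
\item each stratum of $X_0$ is birational to $(W/G_W)\times\PP^d$ for some $d$. Here $W=\prod W_i$, each $W_i$ is a component or a point of the central fiber of the $i$-th model, and $G_W$ is the stabilizer of $W$.
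\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the product of the models over $B$. The central fiber and the marked sections make it a toroidal embedding without self-intersection, and no boundary component meets another one from its orbit.

An element of $G$ fixing a point of the $i$-th model acts in suitable local coordinates as $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$ at a node $xy=t^e$, as $x\mapsto\lambda x$ at a marked point, and trivially at any other point. So the stabilizers in $\mathcal P$ act through the local tori. It follows that $\mathcal P/G$ is again toroidal without self-intersection, and that its cone complex is the quotient of that of $\mathcal P$ (see \cite{AJ}). The slice of this complex on which $t$ has valuation $1$ is
\[\Pi^\infty=(\Gamma_1^\infty\times\dots\times\Gamma_n^\infty)/G,\]
where $\Gamma_i^\infty$ is $\Gamma_i$ with a half-line for each marked point. A base change only rescales this picture.

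By \cite[Theorem 2.7]{ALT}, after a base change the cone complex has a projective subdivision which is regular and has all its vertical rays of multiplicity one. Let $\cX$ be the corresponding toroidal modification. The induced cells of $\Pi^\infty$ are products of simplices and orthants, and the bounded ones form $\Delta_X$. Both $\Delta_X$ and $\Pi$ are deformation retracts of $\Pi^\infty$, and $\Delta_X$ contains a subdivision of $\Pi$. As in Claim \ref{invariance}, the core of $\Delta_X$ contains every original $n$-cell of $\Pi^\infty$ whose interior it meets. Being compact, it lies in $\Pi$. This proves (1).

An open stratum of a toroidal modification is a torsor under a split torus over an open stratum of $\mathcal P/G$. The strata of $\mathcal P/G$ over $0$ are birational to the quotients $W/G_W$. This proves (2).
\end{proof}

We also need a criterion for simple connectedness.

\begin{lemma}\label{pi}
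Let a finite group $H$ act on a normal projective variety $Z$, and faithfully on a smooth projective curve $Y$ with $Y/H\cong\PP^1$. Suppose that every stabilizer $H_y$ has a fixed point on $Z$, and that $Z/H_y$ is simply connected for at least one $y\in Y$. Then $(Z\times Y)/H$ is simply connected.
\end{lemma}

\begin{proof}
Away from the branch points, $(Z\times Y)/H\to\PP^1$ is a fiber bundle with fiber $Z$. By normality, the fundamental group of the total space is generated by the image of $\pi_1(Z)$, which is a normal subgroup, and by arbitrary lifts of loops around the branch points. Over a small disc around the image of $y$ the space is $(Z\times\text{disc})/H_y$, which retracts onto $Z/H_y$. So the image of $\pi_1(Z)$ is trivial. A fixed point of $H_y$ gives a section over this disc, hence a null-homotopic lift of the loop.
\end{proof}

\section{Example}

Fix $n\ge3$ and an odd $m\ge3$. Let
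\[D=\langle\tau,g\mid \tau^m=g^2=1,\ g\tau g=\tau^{-1}\rangle\]
be the dihedral group, and let $\zeta$ generate the group $\mu_m$ of $m$-th roots of unity. Choose sets $A_1,\dots,A_{n-3}\subset\CC$, each with two or three elements.

\subsection{The polyhedron}
Consider the joins
\[L=S^1*A_1*\dots*A_{n-3},\qquad \Sigma=L*\mu_m.\]
They have dimensions $n-2$ and $n-1$. Let $\tau$ act trivially on $L$, and let $g$ act on $L$ by the antipodal map of $S^1$, fixing the sets $A_i$. On $\mu_m$ put $\tau(a)=\zeta^2a$ and $g(a)=a^{-1}$. Finally, let $D$ act on a second circle $\Theta=\RR/2m\ZZ$ by $\tau(x)=x+2$ and $g(x)=-x$.

\begin{definition}
The \textbf{dihedral hat} is the $n$-dimensional polyhedron $K=(\Sigma\times\Theta)/D$.
\end{definition}

\begin{claim}\label{hat}
The polyhedron $K$ is contractible and equal to its own core. Its largest valence is $m$.
\end{claim}

\begin{proof}
The complex $\Sigma$ is a join of finite sets of sizes $2,2,|A_1|,\dots,|A_{n-3}|,m$. These numbers are the valences in $\Sigma\times\Theta$. Nontrivial rotations act freely on $\Theta$, and each reflection has a fixed set of codimension $3$ in $\Sigma\times\Theta$. So $K$ has the same valences. It remains to prove contractibility.

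The join $\Sigma$ consists of $m$ cones over $L$. They are permuted transitively by $D$, and one of them has stabilizer $\langle g\rangle$. Thus $K$ is obtained from $M=(L\times\Theta)/D$ by attaching $(\Cone(L)\times\Theta)/\langle g\rangle$ along the natural map
\[\varphi\colon M'=(L\times\Theta)/\langle g\rangle\longrightarrow M.\]
The attached space retracts onto the interval $\Theta/\langle g\rangle$. Hence $K$ is homotopy equivalent to the mapping cone of $\varphi$.

The spaces $M'$ and $M$ are the cylinders $L\times[0,m]$ and $L\times[0,1]$, with each end divided by $g$. On $L\times[i,i+1]$ we have
\[\varphi(l,x)=\begin{cases}(l,\ x-i)& i\text{ even},\\ (gl,\ i+1-x)& i\text{ odd}.\end{cases}\]
As $m$ is odd, $\varphi$ maps the two ends of $M'$ homeomorphically onto the two ends of $M$. The integral homology of either space relative to its ends is $H_{*-1}(L)$, and there $\varphi$ induces
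\[1-g_*+1-g_*+\dots+1\qquad(m\text{ terms}).\]
Rotating $S^1$ shows that $g$ is homotopic to the identity of $L$, so this sum is the identity. By the five lemma $\varphi$ is an isomorphism on homology, and $K$ is acyclic.

Since $L$ is connected, $\pi_1(M)$ is generated by the fundamental groups of the two ends. Each of them is conjugate to a subgroup of the image of $\pi_1(M')$. So the mapping cone is simply connected, and therefore contractible.
\end{proof}

\begin{note}
For $n=3$ the map $\varphi$ is an $m$-sheeted covering of the Klein bottle by itself. The alternating sum plays the role of the attaching word $aa^{-1}a$ of the dunce hat.
\end{note}

\subsection{The varieties}
Let $t$ be a function on $B$ vanishing at $0$. Consider the smooth projective curves with the equations
\begin{align*}
C&:\ y^2=1-\frac{t\,u^m}{(u^m-1)^2},\\
F&:\ v^2=(z^2-1)(z^2-1-t),\\
H_i&:\ v_i^2=\prod_{a\in A_i}\bigl((z_i-a)^2-t\bigr),\qquad 1\le i\le n-3.
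\end{align*}
Their genera are $m-1$, $1$ and $|A_i|-1$. Let $D$ act by
\[\tau(u,y)=(\zeta^2u,y),\qquad g(u,y)=(u^{-1},y),\qquad g(z,v)=(-z,-v),\]
with $\tau$ trivial on $F$, and all of $D$ trivial on each $H_i$.

Let $E$ be an elliptic curve with multiplicative reduction at $0$ and Tate parameter $q$. After a base change it has the $m$-torsion point $q^{1/m}$. Let $\tau$ act on $E$ as the translation by this point, and $g$ as $-1$. The stable model of $E$, marked at the fixed points of the reflections, has a $2m$-gon as its central fiber. Its dual graph is $\Theta$.

For the two largest Kodaira dimensions we need double covers of $C$, $F$ and $E$. The quotient $E/D$ is a line which degenerates into two lines. Choose a coordinate $x$ on it which restricts to a coordinate on one of these two lines, in such a way that $x=0$ is a general point there. For $\varepsilon\in\{0,1\}$ put
\[\tilde C:\ w^2=u,\qquad \tilde F:\ s^2=z^2-1-t-\varepsilon t^2,\qquad \tilde E:\ r^2=x^2-t.\]
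Their genera are $2m-1$, $1+2\varepsilon$ and $2m+1$. The action of $D$ lifts by
\[\tau(w,s,r)=(\zeta w,s,r),\qquad g(w,s,r)=(w^{-1},-s,r).\]

We write $[y]$ for the involution which changes the sign of $y$ and fixes all the other coordinates, and similarly $[v]$, $[v_i]$, $[w]$, $[s]$, $[r]$. These \textbf{sign changes} commute with $D$. Put
\[\chi=y\,v\,v_1\cdots v_{n-3},\qquad \psi=w\,v\,s\,r.\]

\textbf{Construct.} There are two cases.
\begin{itemize}
\item \textbf{Case 1: $\kappa\le n-2$.} Let exactly $\kappa-1$ of the sets $A_i$ have three elements, and put
\[P=C\times F\times H_1\times\dots\times H_{n-3}\times E.\]
Let $S$ be generated by $[y]$, $[v]$ and the $[v_i]$, and let $N\subset S$ be the subgroup fixing $\chi$.
\item \textbf{Case 2: $\kappa=n-1+\varepsilon$.} Let all the sets $A_i$ have three elements, and put
\[P=\tilde C\times\tilde F\times H_1\times\dots\times H_{n-3}\times\tilde E.\]
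Let $S$ be generated by all the sign changes, and let $N\subset S$ be the subgroup fixing both $\chi$ and $\psi$.
\end{itemize}
In both cases exactly $\kappa$ factors of $P$ have genus at least $2$, and the others are elliptic. We set $G=D\times N$ and take the degeneration $\cX$ given by Lemma \ref{model}.

\section{Degeneration}

In this section we check that $\cX$ has the properties listed in Theorem \ref{main}.

\subsection{Central fibers of the curves}
For $t=0$ the curve $C$ splits into the two lines $y=\pm1$. Its branch points collide in pairs at the points $u\in\mu_m$, and each pair gives a conic joining the two lines. The curves $F$, $H_i$ and $\tilde C$ behave in the same way. Hence
\[\Gamma_C=S^0*\mu_m,\quad \Gamma_F=S^0*\{\pm1\},\quad \Gamma_{H_i}=S^0*A_i,\quad \Gamma_{\tilde C}=S^0*\mu_{2m}.\]
The involutions $[y]$, $[v]$, $[v_i]$ exchange the two points of the corresponding $S^0$. The group $D$ fixes these points, except on $F$. There $g$ exchanges the lines $v=\pm(z^2-1)$ as well as the points $z=\pm1$.

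The cover $\tilde E\to E$ splits over the $2m$-gon, and its branch points collide in $2m$ pairs. So $\Gamma_{\tilde E}$ consists of two copies of $\Theta$, joined through $2m$ further vertices. The quotient $\Gamma_{\tilde E}/[r]$ is $\Theta$ with $2m$ pendant edges, which $D$ permutes freely.

The curve $\tilde F$ is a $(\ZZ/2)^2$-cover of the $z$-line. For $\varepsilon=1$ there are three branch points near each of $z=\pm1$. They satisfy
\[z^2=1,\qquad z^2=1+t,\qquad z^2=1+t+t^2,\]
and their inertia is $[v]$, $[v]$ and $[s]$. So the $z$-line degenerates into a central line with a chain of two lines attached at each of $\pm1$.
\begin{itemize}
\item Over the central line there are two conics, each preserved by $[s]$.
\item The first line of a chain has three special points, with inertia $[s]$, $[v]$ and $[v][s]$. Over it there is one rational curve.
\item The second line has three special points, with inertia $[v][s]$, $[v]$ and $[s]$. Over it there is again one rational curve.
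\end{itemize}
Therefore $\Gamma_{\tilde F}$ is the circle $\Gamma_F$ with an extra circle attached at each of the vertices $\pm1$. The involution $[s]$ fixes $\Gamma_F$ pointwise and folds each extra circle onto a segment. The involution $[v][s]$ fixes the extra circles pointwise. For $\varepsilon=0$ the last two branch points merge into one, with inertia $[v][s]$. The description stays the same, without the second lines and the extra circles.

In all these models the marked points specialize to distinct smooth points, and all the components are rational.

\begin{claim}
All strata of $X_0$ are rational.
\end{claim}

\begin{proof}
By Lemma \ref{model} it is enough to treat $W/G_W$, where $W$ is a product of lines and points. The quotient of the first two factors of $W$ is unirational of dimension at most $2$, hence rational. In the models of $H_i$, $E$ and $\tilde E$ the stabilizer of a component acts on it through a group of order at most $2$, so it has a fixed point. Adding such a factor to the quotient gives a fibration in curves of genus $0$ with a section, which preserves rationality.
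\end{proof}

\subsection{Dual complex}

\begin{claim}
The complex $\Pi$ is homotopy equivalent to $K$, and its core is $K$.
\end{claim}

\begin{proof}
\textbf{Case 1.} A graph $S^0*A$ is the double of $\Cone(A)$ along $A$. The group $N$ consists of the products of an even number of the involutions exchanging the two halves. So the quotient of $\Gamma_C\times\Gamma_F\times\prod\Gamma_{H_i}$ by $N$ is the double of
\[\Cone(\mu_m)\times\Cone(\{\pm1\})\times\prod\Cone(A_i)\cong\Cone(\mu_m*\{\pm1\}*A_1*\dots*A_{n-3})\]
along the base of the last cone. This double is
\[S^0*\{\pm1\}*A_1*\dots*A_{n-3}*\mu_m.\]
The element $g$ exchanges the halves in the factor $\Gamma_F$ only, so it exchanges the two halves of the double. Thus it acts antipodally on the circle $S^0*\{\pm1\}$, and the double is $\Sigma$ with its action of $D$. Hence $\Pi=K$.

\textbf{Case 2.} Write $\Pi=\Pi_1\cup\Pi_2$, according to whether the coordinate in $\Gamma_{\tilde F}$ lies on $\Gamma_F$ or on an extra circle.

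Over $\Pi_1$ the involution $[s]$ acts trivially, so we may adjoin it to $N$. The resulting group is the stabilizer of $\chi$ in $S$, and it contains $[w]$, $[s]$ and $[r]$. Dividing by these first and applying Case 1, we get
\[\Pi_1=\bigl(\Sigma\times(\Gamma_{\tilde E}/[r])\bigr)/D.\]
This is $K$ with a cylinder $\Sigma\times[0,1]$ attached along one end. It retracts onto $K$, and every $n$-cell of the cylinder has a free face at the other end. For $\varepsilon=0$ the proof is complete.

Over $\Pi_2$ we may adjoin $[v][s]$ to $N$. The resulting group is the stabilizer of $\psi$, and it contains $[y]$. So we can replace the factor $\Gamma_{\tilde C}$ by the star
\[T=\Gamma_{\tilde C}/[y]=\Cone(\mu_{2m}).\]
Every $n$-cell of $\Pi_2$ has a free face, lying over a leaf of $T$. Thus the core of $\Pi$ is $K$.

Now contract $T$ equivariantly to its center. This deformation of $\Pi_2$ preserves $\Pi_1\cap\Pi_2$. Over the center $[w]$ acts trivially, so there we are dividing by all of $S$, and the extra circles become segments. Contracting these segments to their points of attachment shows that $\Pi_1\cap\Pi_2\subset\Pi_2$ is a homotopy equivalence. Then so is $\Pi_1\subset\Pi$.
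\end{proof}

Together with Lemma \ref{model} and Claim \ref{hat}, this proves part (3) of Theorem \ref{main}. The number $m$ is a topological invariant of $K$. Indeed, $m-1$ is the largest rank taken by the local homology group $H_n(K,K\setminus\{p\})$ on a set of points $p$ of dimension at least $n-1$.

\subsection{General fiber}
In this subsection the curves are specialized to a general point of $B$, so $X_t$ is a resolution of $P/G$.

\begin{claim}
The Kodaira dimension and the numerical dimension of $X_t$ are equal to $\kappa$.
\end{claim}

\begin{proof}
Suppose that $h\in G$ is nontrivial and has a fixed point on $P$. Its image in $D$ is not a nontrivial rotation, since those act freely on $E$. So $h$ is an involution. If its image is a reflection, $h$ acts nontrivially on the first two factors and on the last one. If $h\in N$, it acts nontrivially on at least two factors, because a nontrivial sign change on a single curve alters $\chi$ or $\psi$.

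Thus at a fixed point $h$ has the eigenvalue $-1$ at least twice. The action is free in codimension $1$, and $P/G$ has canonical singularities by the Reid--Tai criterion \cite[Theorem 3.21]{Ko2}. Both dimensions can therefore be computed from the semiample class $K_P$. They are equal to the number of factors of genus at least $2$.
\end{proof}

\begin{claim}
$h^{p,0}(X_t)=0$ for all $p>0$.
\end{claim}

\begin{proof}
A holomorphic form on $X_t$ gives a $G$-invariant holomorphic form on $P$. Forms on $P$ are sums of products of $1$-forms on some of the factors. Decompose them under $S$. The characters of $S$ trivial on $N$ are $1$ and $\chi$, and in Case 2 also $\psi$ and $\chi\psi$. We treat them in turn.
\begin{itemize}
\item Forms of character $1$ come from $P/S=(\PP^1)^{n-1}\times E$. In positive degree there is only the $1$-form of $E$, and $g$ changes its sign.
\item A product of character $\chi$ has a factor in $H^0(C,\Omega^1)$. Its other factors come from $F$, the $H_i$ and possibly $E$, so $\tau$ fixes them. But $C/\langle\tau\rangle$ is a double cover of the $u^m$-line with two branch points. Hence $H^0(C,\Omega^1)$ has no $\tau$-invariants, and neither does this summand.
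\item A product of character $\psi$ needs a $1$-form on $\tilde C/[y]$, which is the $w$-line.
\item A product of character $\chi\psi$ needs a $1$-form on $\tilde F/[v]$, which is a conic.
\end{itemize}
So there are no invariant forms of positive degree.
\end{proof}

\begin{claim}
The variety $X_t$ is simply connected.
\end{claim}

\begin{proof}
Resolving quotient singularities preserves the fundamental group \cite[Theorem 7.8]{Ko1}, so we work with $P/G$.

\textbf{Case 1.} Put $Z=(C\times F\times\prod H_i)/N$. Then $Z=(R\times C)/(\ZZ/2)$, where $R$ is the quotient of $F\times\prod H_i$ by the even sign changes. The involution of $R$ has fixed points, and its quotient is $(\PP^1)^{n-2}$. By Lemma \ref{pi}, $Z$ is simply connected.

Next, $P/G=(Z\times E)/D$, and the nontrivial stabilizers on $E$ are conjugate to $\langle g\rangle$. The element $g[y][v]$ fixes the points with $u=1$ and $z=0$. For $C$ this holds because the two points over $u=1$ are distinguished by the function $y(u^m-1)$, which $g[y]$ multiplies by $u^{-m}$. Since $[y][v]\in N$, the element $g$ has a fixed point on $Z$. Lemma \ref{pi} applies, with a general point of $E$ in the last hypothesis.

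\textbf{Case 2.} Let $N_0\subset N$ be the subgroup fixing $r$, and put $\tilde Z=(\tilde C\times\tilde F\times\prod H_i)/N_0$. Then
\[P/G=(\tilde Z\times\tilde E)/(D\times\langle j\rangle),\qquad j=[w][r].\]
The nontrivial stabilizers on $\tilde E$ are $\langle j\rangle$ and the conjugates of $\langle g\rangle$. The element $g[y][v][s]$ fixes the points with $w=1$ and $z=0$, and $[y][v][s]\in N_0$. So $g$ has a fixed point on $\tilde Z$. The element $j$ fixes the points of $\tilde Z$ with $w=0$. Finally, $\tilde Z/\langle j\rangle$ is the simply connected variety $Z$ from Case 1. Lemma \ref{pi} applies again.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Restrictions and prospects}

We now prove Theorem \ref{sharp}. Assume that $\Delta_X$ is contractible and has a nonempty core.

\subsection{Numerical dimension}
Run the minimal model program with scaling for $K_{\cX}$ over $B$. As $X_0$ is numerically trivial over $B$, every model $(\cX',X'_0)$ which appears is a $\mathbb Q$-factorial dlt pair. At every step the dual complex collapses onto the new one \cite[Theorem 19 and Corollary 22]{dFKX}. So all these complexes are contractible and have the same core.

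If the canonical class of the fiber is not pseudo-effective, the program ends with a Mori fiber space \cite{BCHM}. The components of $X'_0$ have degree zero on its extremal ray, so they are unions of fibers. The same is then true for all strata. Hence no stratum is a point, and there are no $n$-cells. This is a contradiction.

Suppose next that the very general fiber has a good minimal model. This holds for the remaining surfaces, and in any dimension when the numerical dimension is $0$ \cite{Go}. By \cite[Theorem 1.1 and Section 2]{HX} the program then ends with a model $\cX'$ on which $K_{\cX'}$ is semiample over $B$. Let $W$ be a one-dimensional stratum of $X'_0$ whose cell has valence $d$. Adjunction \cite[Theorem 4.19]{Ko2} gives
\begin{equation}\label{adj}
K_{\cX'}\cdot W=\deg(K_W+\Diff_W)\ge d-2.
\end{equation}
If the numerical dimension is $0$, the left side vanishes, so $d\le2$ (compare \cite{NX}). Then the sum of the $n$-cells of the core is a nonzero element of $H_n(\Delta_{X'},\ZZ/2)$. This contradiction proves part (1).

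\subsection{Surfaces}
For part (2) it remains to exclude Kodaira dimension $1$. The following lemma is a variant of Ikeda's result that an acyclic closed fake surface must have a vertex \cite{Ik}. A \textbf{rose} is a wedge of at least two circles. A \textbf{theta graph} consists of two points joined by at least three arcs.

\begin{lemma}\label{ikeda}
Let $Q$ be a nonempty compact $2$-dimensional polyhedron in which every link is a circle, a rose or a theta graph. Then $Q$ is not acyclic over $\ZZ$.
\end{lemma}

\begin{proof}
The non-manifold locus of $Q$ is a disjoint union of circles and arcs. The valence is constant along each of them. Along an arc it is even, since the links of the endpoints are roses. Cut $Q$ along the boundary circles of a regular neighborhood of this locus.

Suppose that $Q$ is acyclic. Then each cutting circle $\gamma$ separates $Q$ into two sides $Q'$ and $Q''$, so the pieces form a tree. By the Mayer--Vietoris sequence, $H_1(\gamma)\cong H_1(Q')\oplus H_1(Q'')$ and both sides have $H_2=0$. So exactly one side is acyclic. Direct each edge of the tree away from its acyclic side, and choose a sink. Contracting each of the acyclic sides adjacent to this piece does not change the homology. Thus the piece becomes acyclic when its boundary circles are coned off.

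If the piece is a surface or the neighborhood of an arc, all valences in the result are even, and there is a nonzero $2$-cycle modulo $2$. Otherwise the result is a circle with discs attached by coverings of total degree $d\ge3$. Two or more discs give $H_2\ne0$, and a single disc gives $H_1=\ZZ/d$. Each case contradicts acyclicity.
\end{proof}

Let $n=2$ and $\kappa(X_t)=1$. Then $K_{\cX'}$ defines a morphism from $\cX'$ to a family of curves over $B$. Take a component $V$ of $X'_0$. The vertices of its link are the double curves on $V$, and the edges are the triple points. By \eqref{adj}, a double curve of valence at least $3$ is not contracted by the morphism.

If there is such a curve on $V$, then $V$ is fibered over a smooth curve, and a general fiber $\Phi$ satisfies $(K_V+\Diff_V)\cdot\Phi=0$. So the horizontal double curves have total degree at most $2$. In particular the link has at most two vertices of degree $\ge3$. If it has two, they are sections and all the other double curves are vertical. A chain of vertical curves lies in one fiber, so it cannot begin and end at two different points of the same section.

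It follows that each connected component of each link in the core is a circle, a rose or a theta graph. The complex $\Delta_{X'}$ collapses to the union of its core and a graph, so the core has $H_1=H_2=0$. This remains true after we split every vertex according to the components of its link. A connected component of the result contradicts Lemma \ref{ikeda}. This proves part (2).

\begin{note}
It is conjectured in \cite{S2} that all simply connected surfaces with $h^{1,0}=h^{2,0}=0$ have degenerations with a contractible non-collapsible dual complex. For projective degenerations, part (2) shows that the Dolgachev surfaces must be excluded, along with the rational ones.
\end{note}

For part (3), fix $h^{2,0}$. The minimal surfaces of general type with this genus satisfy $K^2\le9(1+h^{2,0})$, so their canonical models form a bounded family. We use semistable reduction over a base of any dimension \cite{ALT}: after an alteration of the base and a modification of the total space, a projective family becomes locally a product of maps $(x_1,\dots,x_a)\mapsto x_1\cdots x_b$. By Noetherian induction we obtain finitely many such families $\mathcal Y\to T$, with $T$ projective and with simple normal crossing boundaries. Each surface in question, over any algebraically closed field containing $\CC$, is birational to a geometric fiber of one of them over a point outside the boundary of $T$.

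After a base change, our degeneration is therefore birational to the pullback of some $\mathcal Y$ along a morphism $B\to T$. This pullback is locally a fiber product of hypersurfaces $x_1\cdots x_b=t^e$. The dual complex of its toroidal semistable reduction subdivides a complex whose cells are products of simplices. That complex depends only on the stratified fiber of $\mathcal Y$ over the image of $0$. By constructibility there are finitely many such complexes, and Claim \ref{invariance} finishes the proof of Theorem \ref{sharp}.

\subsection{Prospects}
Two questions are not settled here. First, we do not know whether infinitely many contractible cores occur for surfaces when $h^{2,0}$ is allowed to grow. The dihedral hat does not descend to dimension $2$: the circle in $L$ would become $S^0$, whose antipodal map is not homotopic to the identity.

Second, for $n\ge3$ Theorem \ref{sharp} says nothing about non-collapsible complexes with empty core. For uniruled fibers these exist, as one sees by multiplying any of the examples above by $\PP^1$. We do not know whether a contractible one exists in numerical dimension $0$.

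\end{document}
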